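# Iterated convolutions on arbitrary Riemann domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue and estimate $1*f_1*\cdots*f_n$, uniformly in $n$, with no assumption on the singularities of the factors. We deduce that three classes of resurgent series are stable under products, substitution, composition, inversion and implicit functions. In these classes the Borel transform has, respectively, countably many singular points, a continuation without cut in the sense of Écalle, or a Riemann surface with discrete metric boundary. For discrete filtered sets, we replace both exponential constants in the Kamimoto–Sauzin inequality by asymptotically optimal ones.

## 1. Introduction

The Borel transform of $\tilde\varphi=\sum_{j\ge0}\varphi_jz^{-j}$ is $\hat\varphi=\sum_{j\ge1}\varphi_j\zeta^{j-1}/(j-1)!$. It turns products of series without constant term into convolutions $f*g(\zeta)=\int_0^\zeta f(\xi)g(\zeta-\xi)\,d\xi$. As in [KS], all germs in this paper are holomorphic at $0$.

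An *arc* is a Lipschitz map $\gamma:[0,T]\to\mathbb C$. A *path* is an arc with $\gamma(0)=0$.

### 1.1. Previous results

A *discrete filtered set* is an increasing family $\Omega=(\Omega_\lambda)_{\lambda\ge0}$ of finite subsets of $\mathbb C$ which are empty for small $\lambda$. Put
$$S_\Omega=\{(\lambda,\omega):\omega\in\Omega_\lambda\}\subset\mathbb R\times\mathbb C .$$
The sum $\Omega*\Omega'$ is defined by $S_{\Omega*\Omega'}=S_\Omega\cup S_{\Omega'}\cup(S_\Omega+S_{\Omega'})$.

Let $\Pi_\Omega^{\delta,L}$ be the set of paths $\gamma$ of length at most $L$ such that $(\operatorname{length}\gamma|_{[0,t]},\gamma(t))$ stays at Euclidean distance at least $\delta$ from $S_\Omega$. A germ $f$ is *$\Omega$-continuable* if it continues analytically along all these paths, for all $\delta,L>0$. We write $\|f\|_\Omega^{\delta,L}$ for the supremum of $|f|$ at the ends of the paths in $\Pi_\Omega^{\delta,L}$.

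Extending [S], Kamimoto and Sauzin [KS, Theorems 4.1 and 4.8] proved the following. If $f_j$ is $\Omega_j$-continuable and $(\Omega_j)_{4\delta}=\emptyset$ for each $j$, then
$$
\|1*f_1*\cdots*f_n\|^{\delta,L}_{\Omega_1*\cdots*\Omega_n}\le\frac{c^n}{n!}\sup_{L_1+\dots+L_n=L}\ \prod_j\|f_j\|_{\Omega_j}^{\delta',L_j}.\tag{1}
$$
Their proof gives
$$c=\tfrac43\delta\,e^{6(1+L/\delta)},\qquad \delta'=\tfrac43\delta\,e^{-4\sqrt2(1+L/\delta)} .$$
They deduced stability under substitution and an implicit function theorem. They also treated a variant filtered by both length and direction variation. Kamimoto [K] extended (1) to convolutions indexed by trees, with constants of the same exponential form.

Écalle [E] stated the stability properties for the larger class of germs continuable *without cut*, but without detailed proofs; see the introductions of [DO] and [KS]. Both of those papers work in smaller classes.

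Recently Nikolaev [N, Theorem 5.1] proved that Riemann surfaces with discrete metric boundary are stable under convolution. He showed that each singular value of the convolution of two such surfaces is a singular value of a factor, or a sum of one from each. This handles finite products. Nonlinear operations also require bounds uniform in the number of factors.

### 1.2. New results

A *Riemann domain* is a connected Riemann surface $X$ with a local biholomorphism $p:X\to\mathbb C$ and a base point $o\in p^{-1}(0)$. Paths are lifted from $o$. A path $\gamma:[0,T]\to\mathbb C$ is *singular* for $X$ if it lifts on $[0,T)$ but not on $[0,T]$. Let $\operatorname{Sing}X$ be the set of endpoints of singular paths.

For a germ $f$, let $X_f$ be the Riemann domain of all its analytic continuations. A path lifts to $X_f$ exactly when $f$ continues along it.

Let $\mathcal X$ be a finite family of Riemann domains. A unit-speed path $\gamma:[0,L]\to\mathbb C$ is *obstructed at time* $T\in(0,L]$ if there are continuous functions $\lambda_1,\dots,\lambda_k:[0,T)\to(0,1]$, with sum $1$, such that each *piece*
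$$\gamma_j(t)=\int_0^t\lambda_j(u)\gamma'(u)\,du,\qquad 0\le t\le T,$$
is singular for some member of $\mathcal X$. The endpoints of the pieces add up to $\gamma(T)$, and their lengths add up to $T$. The path is *unobstructed* if there is no such $T$.

**Theorem A.** *Let $\mathcal X$ be any finite family of Riemann domains, and let $\gamma:[0,L]\to\mathbb C$ be unobstructed. There are $C,r>0$ and a compact set $K\subset\bigsqcup_{X\in\mathcal X}X$ with the following property.*

*Let $n\ge1$, and let each of $f_1,\dots,f_n$ be holomorphic on a member of $\mathcal X$. Then $1*f_1*\cdots*f_n$ continues along $\gamma$. Its germ at time $t$ extends to the disc of radius $r$ about $\gamma(t)$, and*
$$|1*f_1*\cdots*f_n(\gamma(t)+u)|\le C\,\frac{(t+|u|)^n}{n!}\prod_j\|f_j\|_K\qquad(|u|<r).$$

Here $\|f\|_K$ is the supremum of $|f|$ on the part of $K$ in its domain.

We apply Theorem A to three properties of a Riemann domain $X$.

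* **(P1)** The set $\operatorname{Sing}X$ is countable. This is a rectifiable-path version of Khovanskii's notion of $\mathcal S$-function [Kh].
* **(P2)** $X$ is *without cut*: along any segment there are finitely many singular points, and each can be bypassed on either side. Precisely, for every $x\in X$ and every segment $[a,b]$ with $a=p(x)$, there are $r>0$ and a finite set $E\subset(a,b]$ as follows. For each $\omega\in E$, remove from the $r$-neighbourhood of $[a,b]$ one of the two closed half-lines from $\omega$ perpendicular to $[a,b]$. Over each of the $2^{|E|}$ resulting slit neighbourhoods, $p$ has a continuous section through $x$.
* **(P3)** The boundary $\partial X=\overline X\setminus X$ is discrete, where $\overline X$ is the completion for the length metric $|dp|$. This is Nikolaev's condition.

For each such property P, let $\mathcal R_{\rm P}$ be the set of $\tilde\varphi\in\mathbb C[[z^{-1}]]$ such that $\hat\varphi$ converges and $X_{\hat\varphi}$ has P.

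**Theorem B.** *Let P be any one of (P1), (P2), (P3).*

1. *$\mathcal R_{\rm P}$ is an algebra. If $\tilde\varphi_1,\dots,\tilde\varphi_q\in\mathcal R_{\rm P}$ have no constant term and $F\in\mathbb C\{w_1,\dots,w_q\}$, then $F(\tilde\varphi_1,\dots,\tilde\varphi_q)\in\mathcal R_{\rm P}$.*
2. *If $\tilde\varphi,\tilde\psi\in\mathcal R_{\rm P}$, then $\tilde\varphi(z+\tilde\psi(z))\in\mathcal R_{\rm P}$. The set $z+\mathcal R_{\rm P}$ is a group under composition.*
3. *Let $G_k\in z^{-1}\mathbb C[[z^{-1}]]$, $k\ge0$, have Borel transforms holomorphic on one domain $X$ with P. Suppose that for each compact $K\subset X$ there is $M$ with $\|\hat G_k\|_K\le M^{k+1}$ for all $k$. Then the solution $w\in z^{-1}\mathbb C[[z^{-1}]]$ of $w=\sum_kG_kw^k$ lies in $\mathcal R_{\rm P}$.*

*In case (P1), the singular set of the result lies in the additive semigroup generated by the singular sets of the data.*

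An implicit equation $F(z,w)=0$ as in [KS, Theorem 5.3] takes the form in part 3 after division by the convergent unit $F(\infty,w)/w$.

To my knowledge, no complete proof for (P1) or (P2) was available even for the product of two series. For (P3), products are due to [N] and the other operations are new. Section 8 gives germs with (P1) and (P2) that are covered by neither [KS] nor [N].

The last theorem sharpens (1). The setting of [KS] is the case $R=4\delta$.

**Theorem C.** *Let $0<4\delta\le R$ and $L>0$. Consider discrete filtered sets with $\Omega_\lambda=\emptyset$ for $\lambda<R$.*

1. *Let $0<\theta<1$ and $\delta'=\theta\delta\min\{1,R/(L+\delta)\}$. If $f_j$ is $\Omega_j$-continuable for each $j$, then*
$$\|1*f_1*\cdots*f_n\|^{\delta,L}_{\Omega_1*\cdots*\Omega_n}\le C_n\frac{L^n}{n!}\sup_{L_1+\dots+L_n=L}\ \prod_j\|f_j\|_{\Omega_j}^{\delta',L_j}.\tag{2}$$
*The constant $C_n$ depends only on $n,\delta,R,L,\theta$. It satisfies*
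$$\lim_{n\to\infty}C_n=1,\qquad C_n\le\exp\frac{60L^2}{(1-\theta)\delta R}.$$
2. *Inequality (2) fails for any $C_n<1$. If $L\ge nR+7\delta$ and $\delta'>\delta/n$, it fails for every finite $C_n$.*

Thus the optimal exponential rate in (1) is $L$. Moreover, the supremum of the admissible $\delta'$ is $(1+o(1))\,\delta R/L$ as $L\to\infty$. I do not claim that the bound on $\sup_nC_n$ is optimal.

**Method.** We deform the integration simplex by a flow that shares the velocity of $\gamma$ among the factors, following [S] and [KS]. Weights given by the distance to the metric boundary are used for two factors in [N]. The new ingredient is an exact reduction: all coordinates that stay near the origin merge into one. Every trajectory therefore reduces to one with at most a fixed number of coordinates, whatever $n$ is. This gives both compactness without discreteness and the rate $L^n/n!$. For (P2) we also need a new characterisation of domains without cut, Proposition 5.

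## 2. Preliminaries

For $x\in X$, let $d(x)\in(0,\infty]$ be the radius of the largest disc about $p(x)$ over which $p$ has a section through $x$. For $|u|<d(x)$, let $x\oplus u$ be the value of this section at $p(x)+u$. We use the following standard facts.

* One has $d(x)=\operatorname{dist}(x,\partial X)$. When $d(x)$ is finite, some radius of the maximal disc ends on $\partial X$.
* A path lifted on $[0,T)$ is singular if and only if $d\to0$ along the lift.
* The lift of a singular path converges to a point of $\partial X$, and every point of $\partial X$ arises this way.

In particular $\operatorname{Sing}X=p(\partial X)$. Since $\overline X$ is separable, (P3) implies (P1).

**Lemma 1.** *Let $\Sigma\subset\mathbb C$ be countable. Suppose that the lift from $x$ of an arc $\gamma$ converges to $b\in\partial X$. Then there is another such arc, at most $3/2$ times as long, which avoids $\Sigma$ except possibly at its two ends.*

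*Proof.* Take $\gamma:[0,T]\to\mathbb C$ of unit speed, with lift $\tilde\gamma$. Put $\psi(t)=\min\{t,d(\tilde\gamma(t))\}$ and $\psi(T)=0$. This function is $1$-Lipschitz and positive on $(0,T)$.

For $|c|<1/2$, the arc $\gamma+c\psi$ has the lift $\tilde\gamma\oplus c\psi$, which converges to $b$. It meets $\omega\in\Sigma$ at an interior time only if $c$ lies on the locally Lipschitz curve $(\omega-\gamma)/\psi$. These countably many curves have zero area, so almost every $c$ works. ∎

Let $\Delta_n=\{(s_0,\dots,s_n):s_j\ge0,\ \sum s_j=1\}$, with coordinates $s_1,\dots,s_n$. The next lemma is a form of [S, Proposition 5.2].

**Lemma 2.** *Let $\gamma:[0,L]\to\mathbb C$ be a path. For $1\le j\le n$, let $f_j\in\mathcal O(X_j)$, and let $x_j:[0,L]\times\Delta_n\to X_j$ be continuous, and Lipschitz in $s$. Put $\zeta_j=p\circ x_j$. Assume that $x_j=o$ when $t=0$ or $s_j=0$, and that $\zeta_1+\dots+\zeta_n=\gamma(t)$ when $s_0=0$. Then $1*f_1*\cdots*f_n$ continues along $\gamma$, and its value at time $t$ is*
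$$\int_{\Delta_n}\prod_jf_j(x_j(t,s))\,\det\Big(\frac{\partial\zeta_i}{\partial s_j}\Big)_{1\le i,j\le n}ds .$$

*Proof.* Let $\beta=\prod_jf_j\;d\zeta_1\wedge\dots\wedge d\zeta_n$ on $\prod_jX_j$. By compactness, the $d(x_j)$ are bounded below. So for $\zeta$ in a disc of fixed radius about $\gamma(t)$ we can put
$$\Phi_{t,\zeta}(s)=\big(x_j(t,s)\oplus s_j(\zeta-\gamma(t))\big)_{j},\qquad H_t(\zeta)=\int_{\Delta_n}\Phi_{t,\zeta}^*\beta .$$
Each $H_t$ is holomorphic, and $H_0(\zeta)=\zeta^n\int_{\Delta_n}\prod_j f_j(s_j\zeta)\,ds$ is the convolution germ.

For $t'$ near $t$ and $\zeta$ near $\gamma(t)$, join $\Phi_{t,\zeta}$ to $\Phi_{t',\zeta}$ by the homotopy that is linear in the coordinates $\zeta_j$. It maps the face $s_j=0$ into $\{x_j=o\}$ for $j\ge1$, and the face $s_0=0$ into $\{\sum\zeta_j=\zeta\}$. The form $\beta$ is closed and restricts to zero on complex hypersurfaces. Stokes' theorem for Lipschitz maps gives $H_t(\zeta)=H_{t'}(\zeta)$. ∎

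## 3. The flow

Fix Riemann domains $X_1,\dots,X_n$, and $\rho>0$ such that $d(o)\ge2\rho$ in each of them. A *weight* on $X_j$ is a function $w_j:\mathbb R\times X_j\to[0,\infty)$ with the three properties below. Along a path, we evaluate it at the length travelled and the lifted point.

* **(w1)** It is locally $1$-Lipschitz for the norm $\|(\ell,\zeta)\|=\max\{|\ell|,|\zeta|\}$, in the coordinates $(\ell,p(x))$.
* **(w2)** Along any path, $w_j=\ell$ as long as the length $\ell$ is at most $\rho$.
* **(w3)** Along any singular path, the infimum of $w_j$ over the times with $\ell\ge\rho$ is $0$.

We add the domain $X_0=\mathbb C$, with $w_0(\ell,x)=\max\{\ell,0\}$.

Let $\gamma:[0,L]\to\mathbb C$ be a unit-speed path. For $s\in\Delta_n$ we define a *trajectory* $(\ell_j(t),x_j(t))_{0\le j\le n}$, and write $\zeta_j=p(x_j)$. For $t\le\rho$, put $\ell_j=s_jt$ and let $x_j$ be the lift of $s_j\gamma$. For $t\ge\rho$, solve
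$$
(\dot\ell_j,\dot\zeta_j)=\frac{w_j(\ell_j,x_j)}{W}\,(1,\gamma'(t)),\qquad W=\sum_{j=0}^nw_j(\ell_j,x_j).\tag{3}
$$
At time $\rho$ we have $w_j=s_j\rho$ and $W=\rho$.

On the open set $\{W>0\}$, the right side of (3) is bounded, measurable in $t$ and locally Lipschitz in the state. So there is a unique maximal solution in this set, and it depends continuously on $s$. We say that the trajectory *stops at* $T\le L$ if its interval of definition is $[0,T)$.

**Lemma 3.**

(a) *$\ell_j(t)$ is the length of $\zeta_j|_{[0,t]}$. Also $\sum_{j=0}^n\ell_j=t$ and $\sum_{j=0}^n\zeta_j=\gamma(t)$.*

(b) *For $t\ge\rho$ one has $|\dot w_j|\le w_j/W$ and $|\dot W|\le1$. If $s_j=0$, then $x_j\equiv o$ and $w_j\equiv0$. If $s_j>0$, then $w_j>0$ for $t>0$.*

(c) *If the trajectory stops at $T$, then $W\to0$ as $t\to T$.*

(d) *(Merging.) Let $A\subset\{1,\dots,n\}$, and suppose $\ell_j(T)\le\rho$ for all $j\in\{1,\dots,n\}\setminus A$. Put $\sigma=1-\sum_{j\in A}s_j$. Mark by a superscript $A$ the trajectory of the subsystem indexed by $\{0\}\cup A$, with parameter $(\sigma,(s_j)_{j\in A})$. Then on $[0,T]$,*
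$$W=W^A,\qquad(\ell_j,x_j)=(\ell_j^A,x_j^A)\quad(j\in A),\qquad\sigma\,(\ell_j,\zeta_j)=s_j\,(\ell_0^A,\zeta_0^A)\quad(j\notin A).$$

*Proof.* Part (a) is immediate from (3). The inequalities in (b) follow from (w1) and (3). The rest of (b) follows from Gronwall's lemma.

For (c), the function $W$ has a limit at $T$ by (b). Suppose the limit is positive. Then $W$ is bounded below on $[\rho,T)$. By (b), so is each $w_j$ with $s_j>0$. By (w3), none of the Lipschitz paths $\zeta_j$ is singular. The state therefore converges to a point of $\{W>0\}$, and the solution extends to $T$, a contradiction.

For (d), condition (w2) gives $w_j=\ell_j$ on $[0,T]$ for every $j\notin A$, including $j=0$. These pairs $(\ell_j,\zeta_j)$ all solve the same linear equation $(\dot\ell,\dot\zeta)=\ell\,(1,\gamma')/W$, with initial values $s_j(\rho,\gamma(\rho))$. They are therefore proportional to the $s_j$. Their sum, together with the coordinates in $A$, solves the subsystem. The claim follows by uniqueness. ∎

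By (b), each subsystem is the restriction of the full system to a face of $\Delta_n$.

**Proposition 4.** *Let $0<m\le\rho$. Suppose that no trajectory stops, and that $W\ge m$ whenever $t\ge\rho$. Let $f_j\in\mathcal O(X_j)$. Then $1*f_1*\cdots*f_n$ continues along $\gamma$, and its final value has modulus at most*
$$C_n\frac{L^n}{n!}\max_{s\in\Delta_n}\prod_{j=1}^n|f_j(x_j(L,s))| ,$$
*where*
$$C_n=\sum_{\substack{0\le k\le n\\k\rho<L}}\binom nk^2\Big(1-\frac{k\rho}L\Big)^{n-k}\Big(\frac\Lambda L\Big)^k,\qquad\Lambda=2\rho\,e^{2L/m}.$$
*The quantity $C_nL^n$ is nondecreasing in $L$. Also $C_n\to1$ as $n\to\infty$, and $C_n\le\exp(10L^2/(m\rho))$.*

*Proof.* If $L\le\rho$, then $\zeta_j=s_j\gamma$ and $C_n=1$, and the claim is clear. Let $L>\rho$.

*Lipschitz bound.* Take two parameters $s,s^*$ that are close. By continuity and compactness their trajectories stay uniformly close, so (w1) applies. Put
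$$D(t)=\sum_{j=0}^n\|(\ell_j-\ell_j^*,\ \zeta_j-\zeta_j^*)\| .$$
Then
$$\sum_j\Big|\frac{w_j}W-\frac{w_j^*}{W^*}\Big|\le\frac{\sum_j|w_j-w_j^*|+|W-W^*|}{W}\le\frac{2D}m .$$
Since $D(\rho)\le2\rho\sum_{j\ge1}|s_j-s_j^*|$, Gronwall's lemma gives
$$D(t)\le\Lambda\sum_{j\ge1}|s_j-s_j^*|.\tag{4}$$
So Lemma 2 applies. It remains to integrate the modulus of the Jacobian at time $L$.

*Volume bound.* For $A\subset\{1,\dots,n\}$ with $|A|=k$, let $\Delta^A$ be the set of $s$ for which $\{j\ge1:\ell_j(L,s)>\rho\}=A$. These Borel sets partition $\Delta_n$. By Lemma 3(a), $\Delta^A$ is empty unless $k\rho<L$.

Write $s_A=(s_j)_{j\in A}$. By Lemma 3(d), on $\Delta^A\cap\{\sigma>0\}$ we have
$$\zeta_j=\zeta_j^A(s_A)\quad(j\in A),\qquad\zeta_j=s_j\,\frac{\zeta_0^A(s_A)}\sigma\quad(j\notin A).$$
Locally Lipschitz maps that agree on a measurable set have the same derivative almost everywhere on it. Since $\sigma$ depends only on $s_A$, the Jacobian matrix is block triangular almost everywhere on $\Delta^A$, with determinant
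$$\det\Big(\frac{\partial\zeta^A_i}{\partial s_j}\Big)_{i,j\in A}\cdot\Big(\frac{\zeta_0^A}\sigma\Big)^{n-k}.$$
By (4), each column of the first matrix has $\ell^1$-norm at most $\Lambda$. Its determinant therefore has modulus at most $\Lambda^k$. On $\Delta^A$ we also have $|\zeta_0^A|\le\ell_0^A\le L-k\rho$.

For fixed $s_A$, the other coordinates range in a simplex of volume $\sigma^{n-k}/(n-k)!$. The variable $s_A$ ranges in a simplex of volume $1/k!$. Hence $\Delta^A$ contributes at most
$$\frac{\Lambda^k(L-k\rho)^{n-k}}{k!\,(n-k)!}.$$
Summing over $A$ gives $C_nL^n/n!$, and this expression is nondecreasing in $L$.

*Size of $C_n$.* The term $k=0$ equals $1$. There are fewer than $L/\rho$ other terms, and each is a polynomial in $n$ times a decaying exponential. So $C_n\to1$.

For $k\ge1$ put $y=k\rho/(2L)$. Use $1-2y\le(1-y)^2$ and $\binom nky^k(1-y)^{n-k}\le1$. The $k$th term is then at most
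$$y^{-2k}\Big(\frac\Lambda L\Big)^k=\Big(\frac{8Le^{2L/m}}{k^2\rho}\Big)^k\le e^{2L^2/(m\rho)}\frac{(8L/\rho)^k}{k!}.$$
Summing over $k$ and using $m\le L$ gives the last assertion. ∎

## 4. Proof of Theorem A

Choose $\rho>0$ with $d(o)\ge2\rho$ in every member of $\mathcal X$. On each member use the weight
$$w(\ell,x)=\max\{0,\min\{\ell,d(x)\}\}.\tag{5}$$
It satisfies (w1)–(w3). Consider the flow for any tuple $(X_1,\dots,X_n)$ of members of $\mathcal X$, with repetitions allowed.

Suppose that a trajectory stops at $T$. By Lemma 3(c), every $w_j$ tends to $0$. If $s_j>0$, then $\ell_j\ge s_j\rho$, so necessarily $j\ne0$ and $d(x_j)\to0$. Hence:

> **(S)** If a trajectory stops at $T$, then $s_0=0$ and every $\zeta_j$ with $s_j>0$ is singular. These paths are the pieces of an obstruction at time $T$, with $\lambda_j=w_j/W$. There are at most $T/(2\rho)$ of them.

Since $\gamma$ is unobstructed, no trajectory of any tuple stops. *The rest of the proof uses only this fact.*

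There are finitely many tuples of length at most $L/\rho$, and each has a compact parameter simplex. So there are $m\in(0,\rho]$ and a compact set $K_0$ such that their trajectories satisfy $W\ge m$ for $t\ge\rho$, and $x_j\in K_0$ for $j\ge1$. Enlarge $K_0$ to contain the closed discs of radius $\rho$ about the base points.

For a trajectory of an arbitrary tuple, apply Lemma 3(d) with $A=\{j\ge1:\ell_j(L)>\rho\}$. Since $|A|\le L/\rho$, the same $m$ and $K_0$ work for this trajectory. They are therefore independent of $n$.

Put $r=m/8$. Consider the path that follows $\gamma$ up to time $t$, and then the segment to $\gamma(t)+u$, where $|u|\le r$. Its trajectories lie in $K_0$ up to time $t_1=\max\{t,\rho\}$. If the path goes on beyond $t_1$, then $W(t_1)\ge m$. By Lemma 3(b), $W\ge m/2$ afterwards, so no trajectory stops.

After $t_1$, each $w_j$ grows by a factor at most $e^{2r/m}$. Thus $x_j$ travels a distance at most $r$, and also at most
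$$\frac{2r}m\,e^{2r/m}\,w_j(t_1)\le\tfrac12d(x_j(t_1)).$$
It therefore stays in the compact set
$$K=\big\{x\oplus v:\ x\in K_0,\ |v|\le\min\{r,d(x)/2\}\big\}.$$
Proposition 4, with $m/2$ in place of $m$, gives the continuation and the bound, with $C=\exp(20(L+r)^2/(m\rho))$. Finally, a germ that continues along every radius of a disc is holomorphic on that disc. ∎

## 5. Proof of Theorem C

**Part 1.** Take $X_j=X_{f_j}$ and $\rho=R/4$. Define
$$e_j(\ell,x)=\operatorname{dist}\big((\ell,p(x)),S_{\Omega_j}\big),\qquad w_j=\max\Big\{0,\min\Big\{\ell,\frac{e_j-\delta'}{\sqrt2}\Big\}\Big\}.$$
Property (w1) is clear. Property (w2) holds because $e_j\ge R-\ell$ and $\delta'\le R/4$.

Suppose that along a path of length $L_j$ we have $w_j>0$ whenever $\ell\ge\rho$. Then $e_j\ge\delta'$ throughout, so the path belongs to $\Pi_{\Omega_j}^{\delta',L_j}$ and is not singular. This proves (w3). With Lemma 3(b), it also shows that each coordinate path $\zeta_j|_{[0,t]}$ of a trajectory belongs to $\Pi_{\Omega_j}^{\delta',\ell_j(t)}$.

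Let $\Omega=\Omega_1*\cdots*\Omega_n$, and let $\gamma\in\Pi_\Omega^{\delta,L}$ have unit speed. We claim that
$$W\ge m:=(1-\theta)\delta/\sqrt2\qquad(t\ge\rho).$$
At a given time, let $B=\{j\ge1:w_j<\ell_j\}$ and $k=|B|$. If $k=0$, then $W=t\ge\rho\ge m$.

Let $k\ge1$. For $j\in B$ we have $\sqrt2w_j\ge e_j-\delta'$. For $j\notin B$, including $j=0$, we have $\sqrt2w_j=\sqrt2\ell_j\ge|(\ell_j,\zeta_j)|$ in the Euclidean norm. Thus
$$\sqrt2\,W+k\delta'\ \ge\ \sum_{j\in B}e_j+\sum_{j\notin B}|(\ell_j,\zeta_j)|\ \ge\ M:=\max\{\delta,\,kR-L\}.$$
The lower bound $\delta$ comes from the triangle inequality, since $\sum_j(\ell_j,\zeta_j)=(t,\gamma(t))$ and $\sum_{j\in B}S_{\Omega_j}\subset S_\Omega$. The lower bound $kR-L$ comes from $e_j\ge R-\ell_j$.

A maximum is at least any convex combination, so
$$M\ge\frac{L\delta+\delta(kR-L)}{L+\delta}=\frac{k\delta R}{L+\delta}\ge\frac{k\delta'}\theta .$$
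Therefore $\sqrt2W\ge(1-\theta)M\ge(1-\theta)\delta$, which proves the claim.

By Lemma 3(c), no trajectory stops. Since $\sum_j\ell_j\le L$, Proposition 4 gives (2). The stated bound on $C_n$ follows from $40\sqrt2<60$.

**Part 2.** With $\Omega_j$ empty and $f_j=1$, the left side of (2) equals $L^n/n!$. So $C_n\ge1$ is necessary.

Now let $L\ge nR+7\delta$ and $\delta'>\delta/n$, and suppose that (2) holds with a finite constant. Take every $\Omega_j$ equal to $\Omega$, where $\Omega_\lambda=\{R\}$ for $\lambda>R$ and $\Omega_\lambda=\emptyset$ otherwise. Choose $\eta$ with $\delta/n<\eta<\min\{\delta',2\delta/n\}$, and put
$$\omega=R+\eta,\qquad f(\zeta)=\frac1{\omega-\zeta}.$$

Let $Q$ be the union of the disc $|\zeta|\le R/2$ and the set of $\zeta$ such that $\operatorname{dist}((\ell,\zeta),S_\Omega)\ge\delta'$ for some $\ell\in[|\zeta|,L]$. This compact set contains the endpoints of all paths in $\Pi_\Omega^{\delta',L}$, and it is disjoint from $[R,\omega]$. By Runge's theorem, $f$ is a uniform limit on $Q$ of rational functions $h_\nu$ whose only pole is $R$. These are $\Omega$-continuable, and $\|h_\nu\|_\Omega^{\delta',L}$ is bounded.

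The broken line with vertices $0,\ 2i\delta,\ n\omega+2i\delta,\ n\omega$ has length less than $nR+6\delta$. Its distance from $\{R,2R,\dots,nR\}$ exceeds $\delta$. By (2), the functions $1*h_\nu^{*n}$ are uniformly bounded on a thin simply connected neighbourhood of this broken line. They converge to $1*f^{*n}$ near $0$. By Vitali's theorem, $f^{*n}$, continued through the upper half-plane, is holomorphic at $n\omega$.

We show that it has a pole there. Put $g_k=f^{*k}$. This function is holomorphic on $\mathbb C\setminus[\omega,\infty)$. By part 1, it continues from above across every real point other than $\omega,\dots,k\omega$. Let $k\ge2$, and let $\zeta$ be near $k\omega$ with $\operatorname{Im}\zeta>0$. Then
$$g_k(\zeta)=\int_0^\zeta\frac{g_{k-1}(\xi)\,d\xi}{\xi-(\zeta-\omega)}=2\pi i\,g_{k-1}(\zeta-\omega)+\int_\Gamma\frac{g_{k-1}(\xi)\,d\xi}{\xi-(\zeta-\omega)},$$
where $\Gamma$ is the broken line with vertices $0,\ i+k\omega/2,\ \zeta$. The last integral is holomorphic near $k\omega$. By induction, $g_k$ has principal part $(2\pi i)^{k-1}/(k\omega-\zeta)$ at $k\omega$. For $k=n$ this is a contradiction. ∎

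## 6. A characterisation of domains without cut

For $0<\varepsilon<\pi/4$, an *$(\alpha,\varepsilon)$-arc* is an arc, possibly constant, whose derivative lies almost everywhere in the cone $\{ue^{i\alpha'}:u\ge0,\ |\alpha'-\alpha|\le\varepsilon\}$. For $\Theta=(\alpha_1,\dots,\alpha_q)$, a *$(\Theta,\varepsilon)$-path* is a path made of an $(\alpha_1,\varepsilon)$-arc, then an $(\alpha_2,\varepsilon)$-arc, and so on. The pieces of an obstruction of such a path are again $(\Theta,\varepsilon)$-paths.

**Proposition 5.** *For a Riemann domain $X$, the following are equivalent.*

(i) *$X$ is without cut.*

(ii) *For all $\Theta$ and $L$ there is $\varepsilon>0$ such that the singular $(\Theta,\varepsilon)$-paths of length at most $L$ have finitely many endpoints.*

(iii) *For all $\Theta$ and $L$ there are $\varepsilon>0$ and a finite set $F$ such that every $(\Theta,\varepsilon)$-path of length at most $L$ that avoids $F$ for $t>0$ lifts.*

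*Proof.* The implication (ii) ⇒ (iii) is clear.

**(i) ⇒ (ii).** A *sector* with vertex $\omega$ is the image of a continuous map $\phi:(0,r]\times I\to X$, where $I$ is a compact interval and $p\,\phi(u,\alpha)=\omega+ue^{i\alpha}$. Call a subset of $X$ *tame* if it is covered by a compact set and finitely many sectors.

*Step 1: the closure of a tame set is tame.* Suppose that $x$ lies in the closure of a sector but not in the sector. Then $p(x)=\omega$. By uniqueness of lifts, $\phi(u,\alpha)=x\oplus ue^{i\alpha}$ for all small $u$. So there is at most one such $x$, and if there is one, the closure of the sector is compact.

*Step 2: after decreasing $r$, the map $\phi$ extends to any larger compact interval of angles.* Let $\alpha$ be an endpoint of $I$. Apply (P2) at $\phi(r,\alpha)$ to the radius ending at $\omega$. By uniqueness of lifts, the resulting sections agree with $\phi(\cdot,\alpha)$ along this radius. The two choices of slit at $\omega$ give lifts, for small $u$, over the angles $[\alpha,\alpha+\pi]$ and $[\alpha-\pi,\alpha]$. If $\omega\notin E$, both are immediate. So $I$ can be enlarged by $\pi$ at each end, and we repeat.

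*Step 3.* Fix $\alpha$ and $L$. For $B\subset X$, let $B^\varepsilon$ be the set of endpoints of the lifts, starting in $B$, of $(\alpha,\varepsilon)$-arcs of length at most $L$. We claim that *if $B$ is tame, then $B^\varepsilon$ is tame for small $\varepsilon$.*

Rotate so that $\alpha=0$. Each of these arcs then meets each vertical line in at most one point. It suffices to treat compact sets and single sectors.

For compact sets, it suffices to treat a small open disc $V$ about a given point $x$. Apply (P2) to $[p(x),p(x)+L]$, obtaining a finite set $E$ and finitely many sections. Let $U$ be the closed $r'$-neighbourhood of the segment, with $r'$ small. By Step 2, each section maps the slit disc of radius $2r'$ about a point of $E$ into a sector. The rest of $U$ is compact and misses the slits. So the images of the slit sets $U$ under all the sections form a tame set $B_0$.

If $V$ and $\varepsilon$ are small, all the arcs starting in $p(V)$ stay in $U$. An arc that avoids $E$ misses one of the two vertical half-lines at each point of $E$. Its lift from $V$ is therefore given by one of the sections, and ends in $B_0$. If an arc lifts but meets $E$, its small vertical translates also lift from $V$, and all but finitely many of them avoid $E$. Hence $V^\varepsilon\subset\overline{B_0}$, which is tame by Step 1.

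Now let $B=\phi((0,r]\times I)$ be a sector. Extend $\phi$ to $(0,r']\times I'$, where $I'=I+[-2\pi,2\pi]$, and call the image $B'$. Along one of our arcs, the argument of $\zeta-\omega$ varies by less than $2\pi$ as long as the arc avoids $\omega$. So a lift starting at $\phi(u,\alpha')$, with $u<r'$ and $\alpha'\in I$, stays in $B'$ until $|\zeta-\omega|$ reaches $0$ or $r'$. Thus $B^\varepsilon\subset B'\cup K^\varepsilon$, where
$$K=\phi([r',r]\times I)\ \cup\ \phi(\{r'\}\times I')\ \cup\ (\overline{B'}\setminus B').$$
The set $K$ is compact by Step 1. This proves the claim.

*Step 4.* Apply Step 3 successively to $\alpha_1,\dots,\alpha_q$, starting from $\{o\}$. For small $\varepsilon$, the lifts of all $(\Theta,\varepsilon)$-paths of length at most $L$ stay in one tame set. The lift of a singular path eventually leaves every compact set. Such a path must therefore end at one of the finitely many vertices.

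**(iii) ⇒ (i).** Let $x\in X$, and let $[a,b]$ be a segment with $a=p(x)$. Rotate so that $b-a>0$. Choose a polygonal path $\beta$ whose lift ends at $x$ and whose last side has direction $0$. Let $\alpha_1,\dots,\alpha_q$ be the directions of its sides. Apply (iii) with
$$\Theta=(\alpha_1,\dots,\alpha_q,0,\tfrac\pi2,-\tfrac\pi2),\qquad L=\operatorname{length}\beta+2|b-a|+7,$$
obtaining $\varepsilon$ and $F$.

Stop $\beta$ at a point $a'=\beta(T)$ of its last side, with $0<a-a'<\min\{1,d(x)\}$ and $[a',a)\cap F=\emptyset$. Then replace $\beta(t)$ by $\beta(t)+c\,t(T-t)$. As in Lemma 1, for almost every small $c$ this path avoids $F$ for $t>0$. Its directions change by less than $\varepsilon$, and its lift keeps the same endpoint.

Choose $r<a-a'$ so small that the rectangle
$$U=\{\operatorname{Re}a'\le\operatorname{Re}\zeta<\operatorname{Re}b+r,\ \ |\operatorname{Im}(\zeta-a)|<r\}$$
meets $F$ only in $E'=F\cap[a,b]$. Choose a vertical slit at each point of $E'$. There is a $(0,\varepsilon)$-arc from $a'$ that crosses $U$ and misses the slits.

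Every point $\zeta$ of the slit rectangle is reached by following $\beta$, then part of this arc, then a vertical segment. These paths avoid $F$ for $t>0$, so they lift by (iii). They depend continuously on $\zeta$, so the endpoints of their lifts define a section over the slit rectangle.

By uniqueness of lifts, this section equals $x\oplus(\zeta-a)$ where $|\zeta-a|<d(x)$. A slit at $a$, if there is one, can therefore be erased, and the section passes through $x$. This proves (P2) with $E=E'\setminus\{a\}$. ∎

## 7. Proof of Theorem B

Let $\mathcal X$ be a finite family of Riemann domains. Let $\mathcal A(\mathcal X)$ be the space of germs
$$h=\sum_\nu c_\nu\,f_{\nu,1}*\cdots*f_{\nu,n_\nu},$$
where each $f_{\nu,j}$ is holomorphic on a member of $\mathcal X$, and
$$\sum_\nu|c_\nu|\frac{M^{n_\nu}}{n_\nu!}\prod_j\|f_{\nu,j}\|_K<\infty\quad\text{for all $M>0$ and all compact $K$.}\tag{6}$$
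By Theorem A, the series for $1*h$ converges normally on discs of a fixed radius along any unobstructed path. So $h=(1*h)'$ continues along every unobstructed path. By Section 4, the same holds for any path along which no trajectory for the weights (5) stops.

**Proposition 6.** *If every member of $\mathcal X$ has P and $h\in\mathcal A(\mathcal X)$, then $X_h$ has P.*

*Proof.* Take $\rho$ as in Section 4. Let $\Sigma$ be the additive semigroup generated by the sets $\operatorname{Sing}X$, $X\in\mathcal X$. A path that avoids $\Sigma$ for $t>0$ is unobstructed.

**(P1).** The set $\Sigma$ is countable. By Lemma 1, each point of $\operatorname{Sing}X_h$ is the endpoint of a singular path that avoids $\Sigma$ at interior times. This path must be obstructed, so its endpoint lies in $\Sigma$. Thus $\operatorname{Sing}X_h\subset\Sigma$.

**(P2).** Fix $\Theta$ and $L$. By Proposition 5(ii), there are $\varepsilon$ and a finite set $F_0$ containing the endpoints of all $(\Theta,\varepsilon)$-paths of length at most $L$ that are singular for a member of $\mathcal X$. Let $F$ be the finite set of sums of at most $L/(2\rho)$ elements of $F_0$.

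If a $(\Theta,\varepsilon)$-path $\gamma$ of length at most $L$ is obstructed at time $T$, each piece ends in $F_0$ and has length at least $2\rho$. So $\gamma(T)\in F$. Hence $X_h$ satisfies Proposition 5(iii), and is without cut.

**(P3).** Let $Y=X_h$, $b\in\partial Y$ and $\omega=p(b)$. Again $\Sigma$ is countable. By Lemma 1, there is a unit-speed path $\gamma:[0,T]\to\mathbb C$ that avoids $\Sigma$ on $(0,T)$ and whose lift $\tilde\gamma$ converges to $b$. By (S), no trajectory along $\gamma$ stops before $T$.

Consider the finitely many tuples of length at most $N=(T+1)/\rho$. The maps $x_j(t,s)$ are continuous, and $1$-Lipschitz in $t$. As $t\to T$, they converge uniformly to continuous maps of $s$ into the completions $\overline X$. The union $Q$ of the images of these limits is compact.

Each $\partial X$ is closed and discrete in $\overline X$. So there is a positive $\eta<\min\{T,1/3\}$ such that only finitely many boundary points lie within $4\eta$ of $Q$. Let $F\subset\Sigma$ be the finite set of sums of at most $N$ of their projections.

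Follow $\gamma$ up to time $T-\eta$, and then any arc of length at most $3\eta$. By (S), a trajectory that stops along this path has at most $N$ moving coordinates. They converge to boundary points within $4\eta$ of $Q$, so the stop occurs at a point of $F$. Therefore every such arc that avoids $F$ lifts to $Y$ from $\tilde\gamma(T-\eta)$.

A point $b'\in\partial Y$ with $\operatorname{dist}(b,b')<\eta$ is reached from $\tilde\gamma(T-\eta)$ by an arc of length less than $2\eta$. Lemma 1 and the previous paragraph give $p(b')\in F$. Since $F$ is finite, there is $\tau>0$ such that all boundary points within $2\tau$ of $b$ project to $\omega$.

It remains to show that $b$ is isolated among these points. Let $y\in Y$ with $\operatorname{dist}(y,b)<\tau$. Some radius of the maximal disc at $y$ ends at a boundary point $\pi(y)$. This point is within $2\tau$ of $b$, so the radius is $[p(y),\omega]$. For $y'$ near $y$, the segment $[p(y'),\omega)$ lies in the same disc. Hence $\pi$ is locally constant.

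Any two points of $Y$ at distance less than $\tau/2$ from $b$ are joined in $Y$ within distance less than $\tau$ from $b$. So $\pi$ is constant on the set of these points. Finally, $\operatorname{dist}(y,\pi(y))=d(y)$, so $\pi(y)\to b'$ whenever $y\to b'\in\partial Y$ in this ball. Thus $b$ is the only boundary point at distance less than $\tau/2$ from $b$. ∎

To prove Theorem B, take for $\mathcal X$ the Riemann domains of the data. It suffices to check that the Borel transform of each result lies in $\mathcal A(\mathcal X)$.

**Part 1.** Sums and products give finite sums. Substitution gives
$$\sum_{k\ne0}c_k\,\hat\varphi_1^{*k_1}*\cdots*\hat\varphi_q^{*k_q},\qquad|c_k|\le M_0^{|k|+1},$$
which satisfies (6).

**Part 3.** By Lagrange's formula,
$$w=\sum_{n\ge1}\frac1n\sum_{k_1+\dots+k_n=n-1}G_{k_1}\cdots G_{k_n}.$$
The inner sum has at most $4^n$ terms. For each of them, $\prod_j\|\hat G_{k_j}\|_K\le M^{2n-1}$. So (6) holds.

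**Part 2.** Let $\psi_0$ be the constant term of $\tilde\psi$. By Taylor's formula, the Borel transform of $\tilde\varphi(z+\tilde\psi)$ is
$$\sum_{n\ge0}\frac1{n!}\big((-\zeta)^ne^{-\psi_0\zeta}\hat\varphi\big)*\hat\psi^{*n},$$
which satisfies (6). The compositional inverse of $z+\tilde\psi$ is $z-\psi_0+w$, where $w$ solves the equation of part 3 with
$$\hat G_k=-\frac{(-\zeta)^k}{k!}\,e^{\psi_0\zeta}\,\hat\psi .$$

The last assertion of Theorem B is the inclusion $\operatorname{Sing}X_h\subset\Sigma$ proved above. ∎

## 8. Germs outside the earlier classes

The germ $\tan(1/(1-\zeta))$ satisfies (P1). Its poles accumulate at $1$, so it satisfies neither (P2), nor (P3), nor either definition in [KS].

For an example with (P2), put $\omega_k=2-2^{-k}+i(-1/4)^k$ for $k\ge1$. Let $\sigma_k$ be the closed vertical half-line from $\omega_k$ directed away from the real axis. Take copies $P_0,P_1,\dots$ of $\mathbb C$, glue $P_{k-1}$ to $P_k$ crosswise along $\sigma_k$, and delete the branch points. Call the result $X$, with base point $0\in P_0$. Every Riemann domain over $\mathbb C$ is Stein by the Behnke–Stein theorem, hence a domain of existence. So $X=X_f$ for some germ $f$.

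No line meets three consecutive $\sigma_k$, because the imaginary part changes sign at most once along a line. Given a point of $X$ and a segment starting below it, some $\sigma_k$ with large index therefore misses a neighbourhood of the segment. Over that neighbourhood, lifts from the given point stay in the finite branched covering $P_0\cup\dots\cup P_{k-1}$. Hence $X$ is without cut.

On the other hand, the zigzag through $\omega_1,\omega_2,\dots$ has finite length and finite total turning. The deleted branch points thus form a Cauchy sequence in $\partial X$, so (P3) fails. They are also all reached by smooth paths of bounded length and bounded direction variation, so $f$ lies in neither class of [KS].
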